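\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[A quadratic eigenvalue inequality]{A short proof of the quadratic
eigenvalue inequality on isotropy irreducible manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Provenzano and Stubbe used commutator sum rules to prove a quadratic
inequality for the Dirichlet eigenvalues of domains in compact isotropy
irreducible manifolds. We derive it from Parseval's identity and the signs of
the entries of one matrix, with no trace identity, remainder estimate or
variational argument. The proof also gives the equality on compact rank one
symmetric spaces without any computation of multiplicities.
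\end{abstract}

\keywords{Isotropy irreducible manifold, Dirichlet eigenvalues, Yang's
inequality, Riesz means}
\subjclass{58J50, 35P15}

\maketitle

\section{Introduction and statement of the results}

Throughout, $\M$ is a closed connected Riemannian manifold of dimension $d$,
and
\[
0=\Lambda_0<\Lambda_1<\Lambda_2<\cdots
\]
are the distinct eigenvalues of $-\Delta$ on $\M$. We assume that $\M$ is
{\it isotropy irreducible}: its isometries act transitively, and those fixing
a point $x$ act irreducibly on $T_x\M$.

This assumption enters only through a classical fact, due to Takahashi
\cite{Ta}, whose short proof is given in Appendix \ref{app}. For a map
$Y:\M\to\mathbb R^m$ we write $DY(V)\in\mathbb R^m$ for its derivative along a
tangent vector $V$.

\begin{lem}\label{map}
There is a smooth map $Y:\M\to\mathbb R^m$ with $-\Delta Y=\Lambda_1Y$ such
that, at every point and for every tangent vector $V$,
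\begin{equation}\label{Y}
|Y|=1,\qquad Y\cdot DY(V)=0,\qquad |DY(V)|^2=\frac{\Lambda_1}{d}\,|V|^2 .
\end{equation}
\end{lem}

Let $\Omega$ be any non-empty open subset of $\M$, possibly $\M$ itself. No
regularity of its boundary is assumed. The Dirichlet Laplacian on $\Omega$ is
the self-adjoint operator $-\Delta$ with domain
$\{u\in H^1_0(\Omega):\Delta u\in L^2(\Omega)\}$. We list its eigenvalues with
multiplicity as $\lambda_1\le\lambda_2\le\cdots$, and fix a corresponding
orthonormal basis $\phi_1,\phi_2,\dots$ of real eigenfunctions. For $N\ge1$ put
\[
P_N(z)=\sum_{j=1}^N(z-\lambda_j)\Big(z-\Lambda_1-\frac{d+4}{d}\,\lambda_j\Big),
\qquad
Q_N(z)=N(z-\lambda_N)(z-\lambda_{N+1}).
\]
Our purpose is to give a simpler proof of the main result of Provenzano and
Stubbe \cite[Theorem 1.2]{PS}.

\begin{thm}\label{main}
For every $N\ge1$ and every $z\in[\lambda_N,\lambda_{N+1}]$,
\[
P_N(z)\le Q_N(z).
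\]
\end{thm}

The proof in \cite{PS} imports two abstract theorems of Harrell and Stubbe
\cite[Theorems 2.1 and 2.4]{HS11}. The first, which goes back to \cite{HS97},
is a trace identity for first and second commutators; see \cite{St} for a
recent derivation by perturbation theory. The second estimates the remainder
of this identity in a spectral gap, and produces $Q_N$. Both are applied to
each component of $Y$, and the results are averaged.

At $z=\lambda_{N+1}$ the theorem is an inequality of the type found by Yang
\cite{Ya} for Euclidean domains. Cheng and Yang \cite{CY} proved such
inequalities for domains and minimal submanifolds of spheres. The versions for
general isometric immersions, due to Chen and Cheng \cite{CC} and to El Soufi,
Harrell and Ilias \cite[Theorem 2.1]{EHI}, give $P_N(\lambda_{N+1})\le0$ when
applied to $\sqrt{d/\Lambda_1}\,Y$. These results rest either on the trace
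identity or on the Rayleigh--Ritz principle, used with orthogonalized trial
functions and a sharpened Cauchy--Schwarz inequality (see \cite{AH}). On both
routes one isolates an antisymmetric double sum, which cancels.

The proof in Section \ref{sec-main} replaces this apparatus by three
observations.
\begin{itemize}
\item The vector $(z+\Delta)(\phi_jY)$ is the sum of a multiple of $Y$ and a
vector orthogonal to $Y$. Pythagoras' theorem then takes the place of the
commutator computations.
\item If the first $N$ columns of a matrix are non-negative and the others are
non-positive, then the first $N$ rows add up to no more than the first $N$
columns. For a suitable matrix, this statement is the inequality
$P_N(z)\le0$. It takes the place of the trace identity.
\item The difference $P_N-Q_N$ is affine. So the term $Q_N$ costs nothing, and
the gap estimate is not needed.
\end{itemize}
Two ingredients are retained from earlier work. Multiplying by first
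eigenfunctions of a homogeneous space is an idea of Li \cite{Li}, used also in
\cite{CY,EHI,PS}. The two Parseval identities \eqref{parseval} below are a
shifted form of the familiar sum rules for the first two moments; compare
\cite[Proposition 3.1]{HS11}. Our contribution is the direct passage from
these identities to the theorem.

The other two spectral results of \cite{PS} follow in a few lines. The first
concerns the Riesz mean $R_2(z)=\sum_j(z-\lambda_j)_+^2$, and is obtained by
the argument of Harrell and Hermi \cite{HH}.

\begin{cor}\label{riesz}
The function $R_2(z)/(z+\frac d4\Lambda_1)^{2+d/2}$ is non-decreasing on
$[0,\infty)$.
\end{cor}

In particular this function is bounded by its limit at infinity. Evaluating
the limit by Weyl's law gives the semiclassical bound of
\cite[Corollary 1.3]{PS}. The second result is the case of equality.

\begin{thm}\label{cross}
Let $\Omega=\M$ be a compact rank one symmetric space. Then $P_N=Q_N$ whenever
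$\lambda_N<\lambda_{N+1}$.
\end{thm}

In \cite{PS} this is checked for each family of spaces from the explicit
multiplicities, and a selection rule for products of eigenfunctions is deduced
from it. In Section \ref{sec-cross} we argue in the opposite direction and
treat all the spaces at once.

\section{Proof of Theorem \ref{main}}\label{sec-main}

Fix $N$ and $z\in[\lambda_N,\lambda_{N+1}]$, and put
\[
t_j=z-\lambda_j,\qquad
c_{jk}=c_{kj}=\int_\Omega\phi_j\phi_k\,Y\,dv\in\mathbb R^m .
\]
By the product rule,
\begin{equation}\label{product}
(z+\Delta)(\phi_jY)=(t_j-\Lambda_1)\,\phi_jY+2\,DY(\nabla\phi_j).
\end{equation}
The components of $\phi_jY$ lie in $H^1_0(\Omega)$, and hence, by
\eqref{product}, in the domain of the Dirichlet Laplacian. In the basis
$(\phi_k)$ the function $\phi_jY$ has coefficients $c_{jk}$, so
\eqref{product} has coefficients $t_kc_{jk}$. By \eqref{Y}, the two terms on
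the right of \eqref{product} are orthogonal at every point. Take the $L^2$
product of \eqref{product} first with $\phi_jY$ and then with itself. Since
$\int_\Omega|\nabla\phi_j|^2\,dv=\lambda_j$, Parseval's identity and \eqref{Y}
give
\begin{equation}\label{parseval}
\sum_{k\ge1}t_k|c_{jk}|^2=t_j-\Lambda_1,
\qquad
\sum_{k\ge1}t_k^2|c_{jk}|^2=(t_j-\Lambda_1)^2+\frac4d\,\Lambda_1\lambda_j .
\end{equation}

The entries of the matrix $a_{jk}=t_j^2\,t_k\,|c_{jk}|^2$ are non-negative for
$k\le N$ and non-positive for $k>N$. Therefore
\begin{equation}\label{signs}
\sum_{j\le N}\sum_{k\ge1}a_{jk}
\;\le\;\sum_{j\le N}\sum_{k\le N}a_{jk}
\;\le\;\sum_{k\le N}\sum_{j\ge1}a_{jk}.
\end{equation}
The first identity in \eqref{parseval} gives the row sums of this matrix, and
the second gives its column sums. Thus \eqref{signs} reads
\[
\sum_{j\le N}t_j^2(t_j-\Lambda_1)
\le\sum_{j\le N}t_j\Big((t_j-\Lambda_1)^2+\frac4d\,\Lambda_1\lambda_j\Big).
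\]
The left side minus the right side is
$\Lambda_1\sum_{j\le N}t_j\big(t_j-\Lambda_1-\frac4d\lambda_j\big)
=\Lambda_1P_N(z)$. Hence $P_N\le0$ on $[\lambda_N,\lambda_{N+1}]$.

Finally, $P_N$ and $Q_N$ have the same leading term $Nz^2$, so $P_N-Q_N$ is
affine. It is non-positive at $\lambda_N$ and $\lambda_{N+1}$, where $Q_N$
vanishes, and therefore also in between. \qed

\begin{proof}[Proof of Corollary \ref{riesz}]
The function $R_2$ is of class $C^1$ and vanishes for $z\le\lambda_1$. For
$z\in[\lambda_N,\lambda_{N+1}]$ we have
\[
\Big(z+\frac d4\Lambda_1\Big)R_2'(z)-\Big(2+\frac d2\Big)R_2(z)
=-\frac d2\,P_N(z)\ge0 .\qedhere
\]
\end{proof}

\begin{rem}
The first sum in \eqref{signs} minus the last is
$\sum_{j\le N<k}(a_{jk}-a_{kj})$. This is the remainder in the trace identity
of Harrell and Stubbe, summed over the components of $Y$. The proof above
never has to compute it or to compare it with $Q_N$.
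\end{rem}

\section{Proof of Theorem \ref{cross}}\label{sec-cross}

Let $Z_l(x,y)=\sum_{\lambda_j=\Lambda_l}\phi_j(x)\phi_j(y)$. These kernels are
mutually orthogonal in $L^2(\M\times\M)$. We use one classical fact
\cite{Ga,He}: on a compact rank one symmetric space, $Z_l(x,y)$ is a
polynomial of degree exactly $l$ (a multiple of a Jacobi polynomial) in
$\cos\big(\pi\operatorname{dist}(x,y)/\operatorname{diam}\M\big)$.

It follows that $Z_1Z_p$ is a linear combination of $Z_0,\dots,Z_{p+1}$. By the
construction in Appendix \ref{app}, $Y(x)\cdot Y(y)$ is a constant multiple of
$Z_1(x,y)$. Hence, for $q\ge p+2$,
\begin{equation}\label{selection}
\sum_{\lambda_j=\Lambda_p}\ \sum_{\lambda_k=\Lambda_q}|c_{jk}|^2
=\iint\big(Y(x)\cdot Y(y)\big)\,Z_p(x,y)\,Z_q(x,y)\,dv(x)\,dv(y)=0 .
\end{equation}

Now let $z$ be $\lambda_N$ or $\lambda_{N+1}$, and let $j\le N<k$. Either
$t_jt_k=0$, or the eigenvalue $z$ lies strictly between $\lambda_j$ and
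$\lambda_k$, and then $c_{jk}=0$ by \eqref{selection}. In both cases
$a_{jk}=a_{kj}=0$. So equality holds throughout \eqref{signs}, that is,
$P_N(z)=0$. The affine function $P_N-Q_N$ thus vanishes at the two distinct
points $\lambda_N$ and $\lambda_{N+1}$, and is identically zero. \qed

\appendix

\section{Proof of Lemma \ref{map}}\label{app}

We follow the standard argument \cite{Ta}; compare \cite[Appendix A]{PS}. Let
the components of $Y=(Y_1,\dots,Y_m)$ be a real orthonormal basis of the
eigenspace of $\Lambda_1$. An isometry $g$ carries this basis to another
orthonormal basis, so $Y\circ g=O_gY$ for an orthogonal matrix $O_g$. Hence the
function $|Y|$ and the quadratic form $V\mapsto|DY(V)|^2$ are invariant under
isometries. By transitivity $|Y|$ is a positive constant, and we rescale $Y$
so that $|Y|=1$. Differentiation gives $Y\cdot DY(V)=0$.

The eigenspaces of the form $|DY(V)|^2$ on $T_x\M$ are preserved by the
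isometries fixing $x$. By irreducibility there is only one of them, so
$|DY(V)|^2=\mu(x)|V|^2$. If $e_1,\dots,e_d$ is an orthonormal basis of
$T_x\M$, then
\[
0=\tfrac12\Delta|Y|^2=Y\cdot\Delta Y+\sum_{i=1}^d|DY(e_i)|^2
=-\Lambda_1+\mu(x)\,d .
\]
Thus $\mu=\Lambda_1/d$. \qed

\end{document}
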